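\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title[Steady Ricci solitons on complex line bundles]{Classification of non-collapsed $Sp(m+1)$-invariant steady Ricci solitons on complex line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all complete $Sp(m+1)U(1)$-invariant steady gradient Ricci solitons on the line bundles $\OO(k)$ over $\CP^{2m+1}$, and all complete non-collapsed ones that are only assumed to be $Sp(m+1)$-invariant. There are no non-collapsed examples for $k\leq2$. For each $k\geq3$ they form a single arc. The arc ends at a unique asymptotically conical Ricci-flat metric if $k\leq 2m+2$, and at Appleton's soliton if $k\geq 2m+3$.
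\end{abstract}

\maketitle

\section{Introduction}

Steady gradient Ricci solitons, the solutions of $\Ric+\nabla^2f=0$, serve as models for Type II singularities of the Ricci flow. By Perelman's theorem \cite{Per}, a model for a finite-time singularity on a closed manifold is \emph{non-collapsed}: there is a $\kappa>0$ such that every ball of radius $r$ on which $|\Rm|\leq r^{-2}$ has volume at least $\kappa r^{\dim}$. In this article all solitons are gradient, and Ricci-flat metrics count as steady solitons.

Many examples live on line bundles over Fano K\"ahler--Einstein manifolds. The Ricci-flat ones go back to \cite{EH,Cal,BB}. Families of non-K\"ahler steady solitons were found by Wink \cite{Wink}, Stolarski \cite{Sto} and Appleton \cite{App}. Appleton also obtained a non-collapsed soliton on $\OO(k)\to\CP^n$ for each $k>n+1$, and conjectured that it is unique within his ansatz. The conjecture was recently proved by Ribeiro--Tran \cite{RT} in dimension four, and by Deng--Wang \cite{DeW} and Law \cite{Law} in all even dimensions. Deng and Wang also classified the non-collapsed, non-Ricci-flat steady solitons of cohomogeneity one in dimensions four and five.

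Chi \cite{Chi} dropped the K\"ahler--Einstein condition on the base. Fix $m\geq1$. The group $Sp(m+1)U(1)$ acts on $\OO(k)\to\CP^{2m+1}$ with principal orbit $\mathbb S^{4m+3}/\mathbb Z_k$, and the invariant metrics are
\begin{equation}\label{eq:metric}
g=dt^2+a^2(t)\,Q|_{\mathbf1}+b^2(t)\,Q|_{\mathbf2}+c^2(t)\,Q|_{\mathbf{4m}},\qquad a(0)=0,\quad\dot a(0)=k.
\end{equation}
Here $Q$ is the round metric, split according to $\mathbb S^{4m+3}\to\CP^{2m+1}\to\mathbb{HP}^m$. We call $g$ asymptotically conical (AC) or paraboloidal (AP) if $a,b,c$ are asymptotic to positive multiples of $t$ or of $\sqrt t$, respectively. If $b$ and $c$ grow in one of these ways while $a$ has a finite positive limit, we call $g$ asymptotically locally conical (ALC) or cigar-paraboloidal (ACP), respectively. The \emph{base} of the asymptotic model is read off from the limit of $(a^2/b^2,b^2/c^2)$. The limits $(1,1)$ and $(1,\frac1{2m+3})$ give the round and the Jensen metric on $\mathbb S^{4m+3}/\mathbb Z_k$. The limits $(0,1)$ and $(0,\frac1{m+1})$ give the Fubini--Study and the non-K\"ahler Einstein metric on $\CP^{2m+1}$.

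The main result of Chi, \cite[Theorem 1.4]{Chi}, gives infinitely many AP steady solitons with Jensen base for each $k\geq3$, and at least one AC Ricci-flat metric with Jensen base for $3\leq k\leq 2m+1$. It is proved by shooting. It does not say whether the AP solitons form a continuous family, whether the AC metric is unique, or which other initial data lead to complete metrics. We answer all three questions.

Up to scaling, a steady soliton of the form \eqref{eq:metric} near the zero section is determined by
\[
\lambda=\frac{b^2(0)}{c^2(0)}>0,\qquad \sigma=b^2(0)\Scal|_{t=0}\in\mathbb R.
\]
We write $g(k,\lambda,\sigma)$ for the maximal solution with $b(0)=1$. In the parameters of \cite{Chi}, one has $\lambda=(1+\tan\frac\theta2)^{-1}$ and $\sigma=2s_4/(1+\sin\theta)$.

\begin{theorem}\label{thm:1}
There is a continuous function $K:[0,1]\times[0,\infty)\to[2,\infty)$, strictly increasing in each variable, with
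\[
K(0,0)=2,\qquad K(1,0)=2m+2,\qquad K(\lambda,\sigma)^2=\tfrac14\sigma+O(\log\sigma)\ \text{ as }\sigma\to\infty,
\]
such that $g(k,\lambda,\sigma)$ is complete if and only if $\lambda\leq1$, $\sigma\geq0$ and $k\leq K(\lambda,\sigma)$. Moreover:
\begin{enumerate}
\item If $k=K(\lambda,\sigma)$, the soliton is non-collapsed. It is AC for $\sigma=0$ and AP for $\sigma>0$. The base is Jensen for $\lambda<1$ and round for $\lambda=1$.
\item If $k<K(\lambda,\sigma)$, the soliton is collapsed. It is ALC for $\sigma=0$ and ACP for $\sigma>0$. The base is non-K\"ahler for $\lambda<1$ and Fubini--Study for $\lambda=1$.
\item Complete solitons on $\OO(k)$ with different $(\lambda,\sigma)$ are not homothetic.
\end{enumerate}
\end{theorem}

The subgroup $Sp(m+1)$ already acts with cohomogeneity one. For non-collapsed solitons the additional circle need not be assumed.

\begin{theorem}\label{thm:2}
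Consider a complete $Sp(m+1)$-invariant steady soliton on $\OO(k)$. If it is non-collapsed, or if $k\notin\{1,2,4\}$, then it is homothetic to some $g(k,\lambda,\sigma)$.
\end{theorem}

Together these give our main result.

\begin{theorem}\label{thm:3}
There is no complete non-collapsed $Sp(m+1)$-invariant steady soliton on $\OO(1)$ or $\OO(2)$. For each $k\geq3$ there are $\lambda_k\in(0,1]$ and a continuous, strictly decreasing function $\sigma_k:[0,\lambda_k]\to[0,\infty)$ such that, up to homothety, the complete non-collapsed $Sp(m+1)$-invariant steady solitons on $\OO(k)$ are exactly
\[
g(k,\lambda,\sigma_k(\lambda)),\qquad 0<\lambda\leq\lambda_k.
\]
They are pairwise non-homothetic. Those with $\lambda<\lambda_k$ are AP with Jensen base. The one with $\lambda=\lambda_k$ is
\begin{enumerate}
\item an AC Ricci-flat metric with Jensen base if $3\leq k\leq2m+1$, and then $\lambda_k<1$;
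\item Calabi's Ricci-flat metric if $k=2m+2$, and then $\lambda_k=1$;
\item Appleton's soliton if $k\geq2m+3$, and then $\lambda_k=1$.
\end{enumerate}
The value $\sigma_k(0)$ is the parameter of Appleton's four-dimensional soliton on $\OO(k)\to\CP^1$. As $k\to\infty$, we have $\sigma_k(\lambda)=4k^2+O(\log k)$ uniformly in $\lambda$.
\end{theorem}

Setting $\sigma=0$ in Theorem \ref{thm:1} classifies the complete Ricci-flat metrics of the form \eqref{eq:metric}. Table \ref{tab} lists them next to the AP solitons.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
 & ALC Ricci-flat & AC Ricci-flat & AP, $\sigma=\sigma_k(\lambda)$\\
\hline\hline
$k=1,2$ & $0<\lambda\leq1$ & none & none\\
$3\leq k\leq2m+1$ & $\lambda_k<\lambda\leq1$ & $\lambda=\lambda_k$ & $0<\lambda<\lambda_k$\\
$k=2m+2$ & none & $\lambda=1$ & $0<\lambda<1$\\
$k\geq2m+3$ & none & none & $0<\lambda\leq1$
\end{tabular}
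\medskip
\caption{}\label{tab}
\end{table}

The same method applies to expanding solitons, the solutions of $\Ric+\nabla^2f+\frac\epsilon2g=0$ with $\epsilon>0$.

\begin{theorem}\label{thm:4}
Let $0<\lambda\leq1$, $\sigma\geq0$ and $k\leq K(\lambda,\sigma)$. For every $\epsilon>0$, the expanding soliton \eqref{eq:metric} with $b(0)=1$, $c(0)=\lambda^{-1/2}$ and $\ddot f(0)=-\sigma/2$ is complete and satisfies $a<b$. In particular, the thresholds $\beta_{k,\theta}$ and $\alpha_{k,\theta}$ of \cite[Theorems 1.2 and 1.3]{Chi} coincide.
\end{theorem}

We do not classify all expanding solitons, nor the collapsed steady solitons without the circle symmetry for $k\in\{1,2,4\}$. Four-dimensional examples of the latter kind are constructed in \cite{But}.

Some parts of these statements were known. Completeness for $k\leq2$, completeness for large $\sigma$, and the list of asymptotic models are due to Chi \cite{Chi}. We include proofs, since they are short in our variables. The cases $\lambda\in\{0,1\}$ reduce to Appleton's equations, for which uniqueness is the result of \cite{RT,DeW,Law}. Theorem \ref{thm:2} is an analogue of the four-dimensional symmetry theorem in \cite{DeW}, whose proof also uses a maximum principle for ratios of metric coefficients. The division of solutions into three types according to the behavior of $a/b$ is taken from \cite{App,Chi}.

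The new ingredient is a comparison principle. Law \cite{Law} compares two solutions of Appleton's equations as functions of $a^2/b^2$. We use an $f$-harmonic function as the independent variable instead. For a suitable choice of four unknowns, the full system then becomes cooperative in the sense of Kamke \cite{Kam}. This gives monotonicity in $k$, $\lambda$ and $\sigma$ at once.

Section \ref{sec:eq} sets up the equations, and Section \ref{sec:local} solves them near the zero section. In Section \ref{sec:global} we decide which solutions are complete, prove the comparison principle and construct $K$. Section \ref{sec:asymp} treats the geometry at infinity and ends with the proofs of Theorems \ref{thm:1}--\ref{thm:4}.

\section{Cohomogeneity one equation}\label{sec:eq}

We begin with $Sp(m+1)$-symmetry only, and pull metrics back to $(0,\infty)\times\mathbb S^{4m+3}$. The isotropy representation of $Sp(m+1)/Sp(m)$ is $\operatorname{Im}\mathbb H\oplus\mathbb H^m$. Let $t$ be the distance from the zero section and $L$ the shape operator of the orbits. After averaging over the group and adding a constant, $f$ is a function of $t$ with $f(0)=\dot f(0)=0$. Throughout, $\delta,\delta'$ and $C$ denote positive constants which may depend on the solution and change from line to line.

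\begin{lemma}\label{lem:diag}
For an $Sp(m+1)$-invariant steady soliton on $\OO(k)$, there is a $Q$-orthonormal coframe $\omega_1,\omega_2,\omega_3$ of $\operatorname{Im}\mathbb H$ such that
\begin{equation}\label{eq:tri}
g=dt^2+a_1^2\omega_1^2+a_2^2\omega_2^2+a_3^2\omega_3^2+c^2Q|_{\mathbf{4m}},
\end{equation}
with $a_1(0)=0$, $\dot a_1(0)=k$, $a_2(0)=a_3(0)>0$ and $c(0)>0$. If $k\notin\{1,2,4\}$, then $a_2\equiv a_3$.
\end{lemma}

\begin{proof}
The orbit metric is a multiple $c^2Q$ on $\mathbb H^m$, and is given by a symmetric matrix $A(t)$ on $\operatorname{Im}\mathbb H$. The mixed component of the soliton equation says that $\tr(L\circ\operatorname{ad}_X)=0$ for $X\in\operatorname{Im}\mathbb H$; see the curvature formulas in \cite[Section 1]{GZ}. The summand $\mathbb H^m$ contributes nothing to this trace, and on $\operatorname{Im}\mathbb H$ the maps $\operatorname{ad}_X$ exhaust the skew matrices. Hence $A^{-1}\dot A$ is symmetric, that is, $A$ and $\dot A$ commute.

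Choose an orthonormal basis which diagonalizes both at one time. Conjugation by each basis quaternion preserves the Cauchy data at that time. By uniqueness for ODEs it preserves $A(t)$ for all $t$, so $A(t)$ is diagonal. The kernel of $A(0)$ is the collapsing direction, and $A(0)$ is scalar on the orthogonal plane. This gives \eqref{eq:tri}. Finally, a generator of $\mathbb Z_k$ rotates this plane by $4\pi/k$, which forces $a_2\equiv a_3$ unless $k$ divides $4$.
\end{proof}

We scale so that $a_2(0)=1$. For $\{i,j,l\}=\{1,2,3\}$, the Ricci eigenvalues of the orbits are (see \cite{Zil})
\begin{equation}\label{eq:ricci}
r_i=2\,\frac{a_i^4-(a_j^2-a_l^2)^2}{(a_1a_2a_3)^2}+4m\frac{a_i^2}{c^4},\qquad
r_c=\frac{4m+8}{c^2}-2\,\frac{a_1^2+a_2^2+a_3^2}{c^4}.
\end{equation}
Let $r_s=r_1+r_2+r_3+4mr_c$ and $h=-f$. Let $e^w$ be the constant multiple of $a_1a_2a_3c^{4m}e^h$ for which $e^w/t\to1$ as $t\to0$. Put
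\[
\xi=\dot w=\tr L+\dot h,\qquad D=\frac{d^2}{dt^2}+\xi\frac d{dt}.
\]
Thus $D$ is the weighted Laplacian on functions of $t$. The soliton equation \cite{DW}, together with Hamilton's identity $\Scal+|\nabla f|^2=\sigma$, reads
\begin{equation}\label{eq:soliton}
D\log a_i=r_i,\qquad D\log c=r_c,\qquad Dh=\sigma,\qquad\dot\xi=-|L|^2.
\end{equation}
Given the other equations, the last one is equivalent to
\begin{equation}\label{eq:constraint}
\xi^2=|L|^2+r_s+\sigma.
\end{equation}
From \eqref{eq:ricci} we obtain
\begin{equation}\label{eq:ratio}
D\log\frac{a_i}{a_j}=(a_i^2-a_j^2)\left(\frac{4(a_i^2+a_j^2-a_l^2)}{(a_1a_2a_3)^2}+\frac{4m}{c^4}\right).
\end{equation}
Along a given solution, this is a homogeneous linear equation for $\log(a_i/a_j)$. Hence this function vanishes identically or has only simple zeros in $t>0$.

Define $\tau$ by $d\tau=e^{-w}dt$ and $\tau-\log t\to0$ as $t\to0$. With $'=d/d\tau$, we have $z'=e^w\dot z$ and $z''=e^{2w}Dz$.

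Now suppose that $a_1=a$ and $a_2=a_3=b$. Set $\alpha=\log(a/k)$, $\beta=\log b$ and $\gamma=\log(c/c(0))$, so that $w=\alpha+2\beta+4m\gamma+h$. Define
\[
x=\frac{a^2}{b^2}=k^2e^{2\alpha-2\beta},\quad y=\frac{b^2}{c^2}=\lambda e^{2\beta-2\gamma},\quad P=e^{w-\beta},\quad S=yP,\quad E=\sigma e^{2w}.
\]
The first three equations of \eqref{eq:soliton} become
\begin{equation}\label{eq:system}
\begin{aligned}
\alpha''&=(2P^2+4mS^2)x,&\qquad\beta''&=(4-2x)P^2+4mS^2,\\
\gamma''&=(4m+8)PS-(4+2x)S^2,& h''&=E.
\end{aligned}
\end{equation}
For $u=\frac12\log x$, $v=\frac12\log y$ and $\varphi=\log P$, it follows that
\begin{align}
u''&=(4P^2+4mS^2)(x-1),\label{eq:u}\\
v''&=P^2G(x,y),\qquad G(x,y):=(1-y)\big(4-2x-(4m+4+2x)y\big),\label{eq:v}\\
\varphi''&=4P^2+4m(4m+8)PS-(12m+4mx)S^2+E.\label{eq:phi}
\end{align}
The system \eqref{eq:system} makes sense for all real $k>0$, and also for $\lambda=0$. In the latter case $\gamma=0$, and $(a,b,f)$ solves the equations for a $U(2)$-invariant steady soliton in dimension four.

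\section{Local analysis}\label{sec:local}

\begin{proposition}\label{prop:local}
For $k>0$, $\lambda\geq0$ and $\sigma\in\mathbb R$, the system \eqref{eq:system} has a unique maximal solution, on an interval $(-\infty,\tau_*)$, for which $X=(\alpha-\tau,\beta,\gamma,h)$ and $X'$ tend to zero as $\tau\to-\infty$. Both $X$ and $X'$ are $O(e^{2\tau})$ at $-\infty$. They depend continuously on $(k,\lambda,\sigma)$, uniformly on $(-\infty,\tau_1]$ for each $\tau_1<\tau_*$. For $k\in\mathbb N$ and $\lambda>0$, these solutions are exactly the smooth steady solitons of the form \eqref{eq:metric} with $b(0)=1$.
\end{proposition}

\begin{proof}
With $\rho=e^{2\tau}$, the system has the form $X''=\rho\,\Phi(\rho,X)$, where $\Phi$ is entire in $\rho$, $X$ and the parameters. Together with the condition at $-\infty$, it is equivalent to
\[
X(\rho)=\frac\rho4\int_0^1\log\frac1s\;\Phi\big(s\rho,X(s\rho)\big)\,ds.
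\]
For small $\rho_0$, the right side is a contraction of the unit ball of continuous functions on $[0,\rho_0]$, locally uniformly in the parameters. The same holds for bounded holomorphic functions on $|\rho|<\rho_0$. This gives existence, uniqueness, continuous dependence and analyticity in $\rho$.

The function $w'^2-\alpha'^2-2\beta'^2-4m\gamma'^2-e^{2w}(r_s+\sigma)$ has zero derivative by \eqref{eq:system}, and it tends to zero at $-\infty$. So \eqref{eq:constraint} holds. In the coordinate $r=e^\tau$, the metric is
\[
e^{2(w-\tau)}dr^2+e^{2(\alpha-\tau)}k^2r^2Q|_{\mathbf1}+e^{2\beta}Q|_{\mathbf2}+\lambda^{-1}e^{2\gamma}Q|_{\mathbf{4m}}.
\]
The exponents and $h$ are analytic in $r^2$ and vanish at $r=0$. Hence $(g,f)$ extends smoothly over the zero section. Conversely, a smooth soliton satisfies the stated conditions at $-\infty$.
\end{proof}

Two solutions are explicit. Let $(n,\lambda)=(1,0)$ or $(2m+1,1)$. Direct substitution shows that
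\begin{equation}\label{eq:calabi}
\dot b=\frac ab=\sqrt{1-b^{-2n-2}},\qquad y\equiv\lambda,\qquad h\equiv0
\end{equation}
is the solution with $k=n+1$ and $\sigma=0$. These are the metrics of Eguchi--Hanson \cite{EH} and Calabi \cite{Cal}.

\section{Global analysis}\label{sec:global}

\subsection{Obstructions to completeness}

In this subsection $(g,f)$ is a complete steady soliton of the form \eqref{eq:tri}. A complete steady soliton has nonnegative scalar curvature \cite[Corollary 2.5]{Chen}. Hence $\sigma\geq0$, and $h''=\sigma e^{2w}$ gives $\dot h\geq0$. If $\xi$ were negative somewhere, then from that time on $\tr L\leq\xi<0$ and $\dot\xi\leq-\xi^2/(4m+3)$, so $\xi$ would blow up. Thus $\xi$ is nonnegative and nonincreasing, and $h$ and $w$ are nondecreasing.

\begin{lemma}\label{lem:blowup}
No function $z$ on an interval $[t_0,\infty)$ with $t_0>0$ satisfies
\[
\dot z(t_0)>0,\qquad Dz\geq\delta e^{2z}c^{-2},\qquad e^wDz\geq\delta.
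\]
\end{lemma}

\begin{proof}
Suppose that $z$ does. Since $\frac d{dt}z'=e^wDz$, the function $z'$ is positive and tends to infinity. Let $z_\infty\leq\infty$ be the limit of $z$. From $r_c\leq(4m+8)c^{-2}$ we get $(\log c)''\leq Ce^{-2z}z''$. Therefore
\[
\limsup_{t\to\infty}\frac{(\log c)'}{z'}\leq Ce^{-2z_\infty}.
\]
If $z_\infty<\infty$, then $c$ is bounded above. If $z_\infty=\infty$, then eventually $(\log c)'\leq z'/2$. In both cases $c^2\leq Ce^z$, so $Dz\geq\delta'e^z$. The positive function $p=\dot ze^{-z/2}$ now satisfies
\[
\dot p\geq e^{z/2}\left(\delta'-\tfrac12p^2\right)-\xi(t_0)p.
\]
The right side is positive whenever $p$ is below a fixed positive number. So $p\geq p_0>0$. Then $\frac d{dt}e^{-z/2}\leq-p_0/2$ on $[t_0,\infty)$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:obstruct}
Neither of the following can occur.
\begin{enumerate}
\item At some $t_0>0$ we have $a_i>a_j,a_l$, and each of $a_i$, $a_i/a_j$, $a_i/a_l$ has positive derivative.
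\item The product $a_1a_2a_3$ is nondecreasing, and $v=\log(a_2/c)$ satisfies $\dot v(t_0)>0$ and $Dv\geq\delta e^{2v}c^{-2}$ on some $[t_0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) While $a_i$ is the largest coefficient, $r_i$ and the right side of \eqref{eq:ratio} are positive. So the hypotheses persist, and $a_j^2,a_l^2\leq(1-\delta)a_i^2$ on $[t_0,\infty)$. Put $b^2=a_ja_l$ and $z=\log(a_i/b)>0$. Averaging \eqref{eq:ratio} over the two ratios gives
\[
Dz\geq\delta e^{2z}\left(b^{-2}+b^2c^{-4}\right)\geq\delta e^{2z}\max\{b^{-2},c^{-2}\}.
\]
With $q=\frac1{2m+1}$, it follows that
\[
e^wDz\geq\delta e^w(b^2c^{4m})^{-q}=\delta'(a_ie^h)^qe^{(1-q)w}.
\]
The last expression is nondecreasing. This contradicts Lemma \ref{lem:blowup}.

(2) With $q=\frac1{2m}$, the function $e^wc^{-2}$ is a constant multiple of $(a_1a_2a_3e^h)^qe^{(1-q)w}$, so it is nondecreasing. As $v$ increases on $[t_0,\infty)$, Lemma \ref{lem:blowup} applies to $z=v$.
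\end{proof}

\begin{proposition}\label{prop:necessary}
If $g(k,\lambda,\sigma)$ is complete, then $\sigma\geq0$, $\lambda\leq1$, and $x<1$ everywhere.
\end{proposition}

\begin{proof}
We have seen that $\sigma\geq0$. By \eqref{eq:system}, $\alpha'>0$. At a first zero of $u$ we would have $u'>0$, since the zeros are simple. Slightly later we would be in case (1) of Lemma \ref{lem:obstruct}. Hence $x<1$. Then $\beta''>0$, so $ab^2$ is increasing.

For $y>1$ we have $G\geq4my(y-1)$. If $\lambda>1$, then \eqref{eq:v} shows that $v'>0$ and $y\geq\lambda$ throughout. Thus $Dv=G/b^2\geq4m(1-\lambda^{-1})e^{2v}c^{-2}$, which is case (2) of Lemma \ref{lem:obstruct}.
\end{proof}

\subsection{The three types}

For the rest of this section, $k>0$ is real, $0\leq\lambda\leq1$ and $\sigma\geq0$. With $y_1=1$, the barrier in the next proof is the one used in \cite{Chi0,Chi}. Taking $y_1<1$ also keeps $y$ away from $1$.

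\begin{lemma}\label{lem:barrier}
On any interval $(-\infty,\tau_1]$ on which $x\leq1$, we have $y\leq\max\{\lambda,\frac34\}$. On such an interval $\alpha,\beta,\gamma,h$ are convex and nondecreasing in $\tau$, and
\begin{equation}\label{eq:phiprime}
\varphi'\geq\sqrt{1+(4+\sigma)P^2}.
\end{equation}
\end{lemma}

\begin{proof}
Whenever $x,y\leq1$, the right sides of \eqref{eq:system} are nonnegative, and \eqref{eq:phi} gives
\begin{equation}\label{eq:philower}
\varphi''\geq4P^2+32PS+E.
\end{equation}
If this holds from $-\infty$ on, then $b\geq1$ and $E\geq\sigma P^2$. Multiplying \eqref{eq:philower} by $2\varphi'$ and integrating gives \eqref{eq:phiprime}, since $\varphi'(-\infty)=1$. It remains to bound $y$.

If $\lambda=0$, then $y\equiv0$. If $\lambda=1$, then $y\equiv1$ by \eqref{eq:v} and uniqueness. Otherwise fix $y_1$ with $\max\{\lambda,\frac34\}<y_1<1$, and set
\[
\eta=\frac y{y_1},\qquad p=\frac{v'}P,\qquad\Omega=\frac{\varphi'}P,\qquad N=2(1-\eta)-p.
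\]
Then $\eta'=2\eta Pp$ and $p'=P(G-\Omega p)$. Also $N\to2(1-\lambda/y_1)>0$ at $-\infty$. As long as $N\geq0$, we have $\eta'\leq4\eta P(1-\eta)$, and hence $\eta<1$. So it suffices to show that $N$ has no zero.

Up to a first zero of $N$, we have $v'\leq2P\leq\varphi'$. Thus $(PS)'=2PS(\varphi'+v')\leq4PS\varphi'$. By \eqref{eq:philower}, $(\varphi'^2)'\geq(4P^2+16PS)'$. This gives $\Omega^2>4+16y\geq(2+2y)^2$. Moreover $G\leq4(1-y)(1-2y)$, because $m\geq1$. At the zero we therefore have
\begin{align*}
\frac{N'}P&=2(1-\eta)(\Omega-4\eta)-G\\
&>4(1-\eta)(1+y-2\eta)-4(1-y)(1-2y)\\
&=4\eta\big[(1-\eta)(4y_1-3)+\eta(1-y_1)(2y_1-1)\big]\geq0.
\end{align*}
This is impossible at a first zero. Now let $y_1$ decrease to $\max\{\lambda,\frac34\}$.
\end{proof}

By \eqref{eq:u}, $u$ is strictly concave while it is negative. Its zeros are simple. Hence each triple $(k,\lambda,\sigma)$ has exactly one of the following types.
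\begin{itemize}
\item Type $\cA$: $u<0$ everywhere, and $u'<0$ somewhere.
\item Type $\cB$: $u<0$ and $u'>0$ everywhere.
\item Type $\cC$: $u>0$ somewhere.
\end{itemize}
A triple has type $\cA$ as soon as $u<0$ on some $(-\infty,\tau_1]$ and $u'(\tau_1)<0$. By Proposition \ref{prop:local}, types $\cA$ and $\cC$ are therefore open conditions.

\begin{lemma}\label{lem:complete}
A solution of type $\cA$ or $\cB$ exists for all $t>0$. It satisfies $\tau_*<\infty$, $\int^{\tau_*}P^2d\tau=\infty$, and $P\to\infty$ as $\tau\to\tau_*$. In type $\cA$ we have $\sup x<1$. In type $\cB$ we have $x\to1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:barrier}, each of $\dot\alpha,\dot\beta,\dot\gamma,\dot h$ lies in $[0,\xi]$. Since $\xi$ is nonincreasing, the solution exists for all $t$. From $\varphi'\geq2e^\varphi$ we get $\tau_*<\infty$. Also $\int P^2d\tau=\int e^{\alpha+4m\gamma+h}dt=\infty$, so the increasing function $P$ is unbounded. In type $\cA$, the function $u$ attains a negative maximum. In type $\cB$, if $x\leq1-\delta$, then $u''\leq-4\delta P^2$ would make $u'$ negative.
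\end{proof}

\subsection{A comparison principle}

Consider the unknowns
\[
Y=(Y_1,Y_2,Y_3,Y_4)=(w-\beta,\ w+\beta-2\gamma,\ w,\ \beta-\alpha)
\]
and the vector
\begin{equation}\label{eq:Z}
Z=(P,S,E,-x)=\big(e^{Y_1},\ \lambda e^{Y_2},\ \sigma e^{2Y_3},\ -k^2e^{-2Y_4}\big).
\end{equation}
The system \eqref{eq:system} becomes $Y''=F(Z)$, where
\begin{equation}\label{eq:F}
\begin{aligned}
F_1&=4P^2+4m(4m+8)PS-(12m+4mx)S^2+E,\\
F_2&=(12-4x)P^2+(4m-2)(4m+8)PS-\big(4m-8+(4m-4)x\big)S^2+E,\\
F_3&=(8-2x)P^2+4m(4m+8)PS-(8m+4mx)S^2+E,\\
F_4&=(4P^2+4mS^2)(1-x).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:coop}
On the convex set $\mathcal R=\{0\leq S\leq P,\ E\geq0,\ 0\leq x\leq1\}$, we have $\partial F_i/\partial Z_j\geq0$ for all $i,j$.
\end{lemma}

\begin{proof}
The signs of the derivatives in $P$, $E$ and $x$, and the sign of $\partial_SF_4$, can be read off from \eqref{eq:F}. Using $S\leq P$ and $x\leq1$, we find
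\[
\partial_SF_1\geq16m^2P,\qquad\partial_SF_2\geq(16m^2+8m)P,\qquad\partial_SF_3\geq(16m^2+8m)P.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:compare}
Suppose that $(k,\lambda,\sigma)$ has type $\cA$ or $\cB$. Let $(\tilde k,\tilde\lambda,\tilde\sigma)$ be a different triple with $0<\tilde k\leq k$, $\lambda\leq\tilde\lambda\leq1$ and $\sigma\leq\tilde\sigma$. Then $(\tilde k,\tilde\lambda,\tilde\sigma)$ has type $\cA$.
\end{proposition}

\begin{proof}
Let $I=(-\infty,\tau_1)$ be the maximal interval on which both solutions exist and $\tilde x<1$. By Lemma \ref{lem:barrier}, both $Z$ and $\tilde Z$ lie in $\mathcal R$ on $I$. Put $\Delta=\tilde Y-Y$. Then $\Delta$ and $\Delta'$ tend to zero at $-\infty$.

In \eqref{eq:Z}, change first $Y_j$ and then the parameter. This gives $\tilde Z_j-Z_j=\mu_j\Delta_j+\nu_j$ with continuous functions $\mu_j,\nu_j\geq0$. Integrating the differential of $F$ along the segment from $Z$ to $\tilde Z$, we obtain
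\[
\Delta''=M(\tau)\Delta+V(\tau).
\]
By Lemma \ref{lem:coop}, the matrix $M$ and the vector $V$ have nonnegative entries. They are $O(e^{2\tau})$ at $-\infty$, because $P,S=O(e^\tau)$ and $E,x=O(e^{2\tau})$. Hence
\[
\Delta(\tau)=\int_{-\infty}^\tau(\tau-s)\big(M(s)\Delta(s)+V(s)\big)\,ds.
\]
On each $(-\infty,\tau_2]\subset I$, this linear Volterra equation has a unique bounded solution. It is the limit of the successive approximations starting from $0$, and these are all nonnegative. Therefore $\Delta,\Delta',\Delta''\geq0$ and $\tilde Z\geq Z$ componentwise on $I$.

In particular $\tilde x\leq x<1$, so $\tau_1=\min\{\tau_*,\tilde\tau_*\}$. Since $\tilde P\geq P$ and $P\to\infty$ at $\tau_*$, we have $\tilde\tau_*\leq\tau_*$. Thus $I$ is the whole interval of existence of the second solution, and that solution has type $\cA$ or $\cB$.

The function $u-\tilde u=\log(k/\tilde k)+\Delta_4$ is nondecreasing. We claim that it is positive. This is clear if $\tilde k<k$. If $\tilde\lambda>\lambda$, then $\tilde S>S$, so $\Delta_4''>0$ by \eqref{eq:F}. If $\tilde\sigma>\sigma$, then $\Delta_1''\geq\tilde E-E>0$, so $\tilde P>P$, and again $\Delta_4''>0$. This proves the claim. Hence $\tilde u\leq u-\delta<-\delta$ near $\tilde\tau_*$. By Lemma \ref{lem:complete}, the second solution does not have type $\cB$.
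\end{proof}

\begin{lemma}\label{lem:bounds}
Put $\Lambda=\sigma+(4m+2)(4m+4)$ and $\nu=(8m+8)/\Lambda$. The triple $(k,\lambda,\sigma)$ has type $\cA$ if $k^2<1+\frac\sigma4$. It has type $\cC$ if $k^2>\frac\Lambda4(1+\nu)(1+\frac1\nu)^\nu$.
\end{lemma}

\begin{proof}
For $\ell>0$, let $\psi_\ell=\tau-\log(1-\frac\ell4e^{2\tau})$, defined for $e^{2\tau}<4/\ell$. It satisfies $\psi_\ell'^2=1+\ell e^{2\psi_\ell}$ and $\psi_\ell''=\ell e^{2\psi_\ell}$.

As long as $x\leq1$, separating variables in \eqref{eq:phiprime} gives $\varphi\geq\psi_{4+\sigma}$. In particular $e^{2\tau}<4/(4+\sigma)$. Concavity gives $u\leq\log k+\tau$. Hence $x\leq4k^2/(4+\sigma)$, and the first claim follows from Lemma \ref{lem:complete}.

Now suppose that the type is not $\cC$. By Lemma \ref{lem:coop} and $P\leq e^w$, we have $w''\leq F_3(P,P,E,0)\leq\Lambda e^{2w}$. So $w'^2\leq1+\Lambda e^{2w}$, and $w\leq\psi_\Lambda$ where both are defined. Since $w\to\infty$ at $\tau_*$, the solution exists whenever $s:=\frac\Lambda4e^{2\tau}<1$. In that range,
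\[
-u''\leq(4m+4)e^{2w}\leq\tfrac\nu2\psi_\Lambda''.
\]
Integrating twice gives $1>x\geq\frac{4k^2}\Lambda s(1-s)^\nu$. Take $s=\frac1{1+\nu}$.
\end{proof}

\begin{proposition}\label{prop:K}
For each $(\lambda,\sigma)\in[0,1]\times[0,\infty)$ there is a number $K(\lambda,\sigma)$ such that $(k,\lambda,\sigma)$ has type $\cA$, $\cB$ or $\cC$ according as $k<K$, $k=K$ or $k>K$. The function $K$ is continuous and strictly increasing in each variable. It satisfies $K(0,0)=2$, $K(1,0)=2m+2$, and
\begin{equation}\label{eq:Kbounds}
1+\frac\sigma4\leq K(\lambda,\sigma)^2\leq\frac\Lambda4(1+\nu)\Big(1+\frac1\nu\Big)^\nu.
\end{equation}
\end{proposition}

\begin{proof}
Fix $(\lambda,\sigma)$. The values of $k$ of type $\cA$ and of type $\cC$ form disjoint open subsets of $(0,\infty)$. Both are nonempty by Lemma \ref{lem:bounds}. So some value $K$ has type $\cB$. By Proposition \ref{prop:compare}, every smaller value has type $\cA$. Every larger value has type $\cC$, since otherwise $K$ itself would have type $\cA$.

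If we increase $\lambda$ or $\sigma$ in a triple of type $\cB$, the type becomes $\cA$. Hence $K$ is strictly increasing. The sets $\{k<K\}$ and $\{k>K\}$ are open in the space of triples, so $K$ is continuous. The solutions \eqref{eq:calabi} have type $\cB$, which gives the two values. Lemma \ref{lem:bounds} gives \eqref{eq:Kbounds}.
\end{proof}

\section{Asymptotics}\label{sec:asymp}

On a complete soliton, $\xi$ is bounded on $[t_0,\infty)$ for $t_0>0$. Hence, for a function $z$ on this interval,
\begin{equation}\label{eq:grow}
\dot z\geq0\ \text{ and }\ Dz\geq\delta\quad\Longrightarrow\quad z\to\infty.
\end{equation}
Indeed, $\dot z+\xi(t_0)z\to\infty$, so the monotone function $z$ cannot be bounded.

\subsection{Solutions of type $\cA$ and $\cB$}

Let $0<\lambda\leq1$ and $\sigma\geq0$, and consider a solution of type $\cA$ or $\cB$. We have $2P^2\leq\beta''\leq(4m+4)P^2$, so $\beta'\to\infty$ by Lemma \ref{lem:complete}. Since $D\beta\geq2b^{-2}$, \eqref{eq:grow} shows that $b\to\infty$. Comparing $z''$ with $\beta''$, we obtain
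\begin{equation}\label{eq:hopital}
z''\geq\delta P^2\ \text{ near }\tau_*\quad\Longrightarrow\quad z\geq\delta'\beta-C\to\infty.
\end{equation}
By \eqref{eq:phiprime}, $P'\geq2P^2$. Hence $\beta''\leq(2m+2)P'$, and
\begin{equation}\label{eq:bdot}
\dot b=\beta'/P\leq2m+2.
\end{equation}
Since $\alpha'',\gamma''\leq C\beta''$, it follows that $|L|\leq C\dot b/b\to0$ as $t\to\infty$.

\begin{proposition}\label{prop:limits}
The pair $(x,y)$ has a limit $(x_\infty,y_\infty)$ as $t\to\infty$. In type $\cB$, $x_\infty=1$. In type $\cA$, $x_\infty=0$ and $a$ has a finite positive limit. If $\lambda=1$, then $y_\infty=1$. If $\lambda<1$, then
\[
y_\infty=\frac{2-x_\infty}{2m+2+x_\infty}.
\]
\end{proposition}

\begin{proof}
The limit of $x$ in type $\cB$ is given by Lemma \ref{lem:complete}. In type $\cA$, applying \eqref{eq:hopital} to $-u$ gives $x\leq Cb^{-\delta}$. Thus $\alpha''\leq Cb^{-\delta}\beta''$. By \eqref{eq:bdot}, $\beta'^2\leq C\beta''$. After decreasing $\delta$, we get
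\[
(b^{-\delta}\beta')'=b^{-\delta}(\beta''-\delta\beta'^2)\geq\tfrac12b^{-\delta}\beta''.
\]
Hence $\alpha'\leq1+Ce^{-\delta\beta}\beta'$. Since $\tau_*<\infty$, the increasing function $\alpha$ is bounded above.

If $\lambda=1$, then $y\equiv1$. Suppose that $\lambda<1$. Define $s$ by $ds=P\,d\tau=dt/b$. By \eqref{eq:bdot}, $s\to\infty$. Equation \eqref{eq:v} becomes $v_{ss}+\Omega v_s=G$, where $\Omega=\varphi'/P\geq2$. Let
\[
U(x,v)=1-(4-2x)v+(2m+4)e^{2v}-\big(m+1+\tfrac x2\big)e^{4v}.
\]
Then $\partial_vU=-G$. For $v\leq0$ and $0\leq x\leq1$, we have $U\geq1+2|v|\geq|\partial_xU|$. So the energy $\mathcal E=\frac12v_s^2+U$ satisfies
\[
\mathcal E_s\leq-2v_s^2+|x_s|\,\mathcal E.
\]
The total variation of $x$ is at most $2$. Therefore $\mathcal E$ is bounded and converges, $v$ and $v_s$ are bounded, and $\int v_s^2\,ds<\infty$. Since $(v_s^2)_s\leq2|v_sG|$ is bounded above, $v_s\to0$. Hence $U(x_\infty,v)$ converges. As $U(x_\infty,\cdot)$ is not constant on any interval, $v$ converges.

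Applying \eqref{eq:hopital} to $\pm v$ shows that $G(x_\infty,y_\infty)=0$. By Lemma \ref{lem:barrier}, $y_\infty<1$. The other root of $G(x_\infty,\cdot)$ is the stated value.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $B=4-2x_\infty+4my_\infty^2$. As $t\to\infty$,
\[
\dot b\to\sqrt{\frac B{4m+1+x_\infty}}\quad\text{if }\sigma=0,\qquad\qquad b\dot b\to\frac B{\sqrt\sigma}\quad\text{if }\sigma>0.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:limits}, $(\alpha'',\beta'',\gamma'')/P^2\to(x_\infty B,B,B)$. If $\sigma=0$, then $\varphi=\alpha+\beta+4m\gamma$. By l'H\^opital's rule,
\[
\lim\frac{\varphi'^2}{P^2}=\lim\frac{\varphi''}{P^2}=(4m+1+x_\infty)B,\qquad\lim\dot b=\lim\frac{\beta'}P=\lim\frac{\beta''}{P\varphi'}.
\]
This gives the first limit. If $\sigma>0$, then $\xi\to\sqrt\sigma$ by \eqref{eq:constraint}, because $L\to0$ and $r_s\to0$. Applying the same rule in the variable $t$ gives
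\[
\lim b\dot b=\lim\frac{e^w\dot\beta}{e^wb^{-2}}=\lim\frac{b^2D\beta}{\xi-2\dot\beta}=\frac B{\sqrt\sigma}.\qedhere
\]
\end{proof}

\subsection{Collapsing}

\begin{lemma}\label{lem:noncollapsed}
A soliton $g(k,\lambda,\sigma)$ of type $\cB$ is non-collapsed.
\end{lemma}

\begin{proof}
If $\sigma=0$, the metric is Ricci-flat with Euclidean volume growth, and the Bishop--Gromov inequality applies.

If $\sigma>0$, the orbit metrics divided by $t$ converge to a metric of positive scalar curvature, and $L=O(1/t)$. By the Gauss equation, $|\Rm|\geq\delta/t$ for large $t$. So a ball of radius $r$, centered on the orbit at $t_0$, on which $|\Rm|\leq r^{-2}$, must have $r\leq C\sqrt{1+t_0}$. For large $t_0$, the region $|t-t_0|\leq C\sqrt{1+t_0}$ with the metric $g/t_0$ is uniformly bi-Lipschitz to a piece of a fixed cylinder. This gives the volume bound. For bounded $t_0$ it follows from compactness.
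\end{proof}

Suppose that, possibly after permuting the indices in \eqref{eq:tri},
\begin{equation}\label{eq:thin}
a_1/a_2\to1,\qquad a_3/a_2\to0,\qquad a_2^2\leq2c^2\qquad\text{as }t\to\infty.
\end{equation}
Then \eqref{eq:ricci} shows that
\begin{equation}\label{eq:smallric}
r_1,r_2,r_3,r_c=o(a_3^{-2}).
\end{equation}

\begin{lemma}\label{lem:collapsed}
A complete steady soliton \eqref{eq:tri} which satisfies \eqref{eq:thin} and $|L|^2+\xi|L|=o(a_3^{-2})$ is collapsed. In particular, a soliton $g(k,\lambda,\sigma)$ of type $\cA$ is collapsed.
\end{lemma}

\begin{proof}
By the gap theorem of B\"ohm--Lafuente--Simon \cite{BLS}, every homogeneous Riemannian manifold satisfies $|\Rm|\leq C|\Ric|$, with $C$ depending only on the dimension. So the intrinsic curvature of the orbits is $o(a_3^{-2})$. By \eqref{eq:soliton} and \eqref{eq:smallric}, the same holds for $\dot L$. In an orthonormal basis of $\operatorname{Im}\mathbb H\oplus\mathbb H^m$, the structure constants are bounded multiples of $a_l/(a_ia_j)$, $1/a_i$ and $a_i/c^2$. All of these are $O(1/a_3)$. Hence the covariant derivative of $L$ along an orbit is $O(|L|/a_3)=o(a_3^{-2})$. The Gauss, Codazzi and Riccati equations now give $|\Rm_g|=o(a_3^{-2})$.

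Fix $N>1$ and let $r=Na_3(t_0)$. As $t_0\to\infty$, the metric coefficients change by factors $1+o(1)$ on $|t-t_0|\leq r$, since $a_3|L|\to0$. So for large $t_0$ we have $|\Rm_g|\leq r^{-2}$ on this region, and there $g$ is $2$-bi-Lipschitz to
\[
dt^2+a_3^2(t_0)\,\omega_3^2+a_2^2(t_0)(\omega_1^2+\omega_2^2)+c^2(t_0)\,Q|_{\mathbf{4m}}.
\]
This metric on $\mathbb R\times\mathbb S^{4m+3}$ admits a Riemannian submersion onto $\mathbb R\times\CP^{2m+1}$ with fibers of length $2\pi a_3(t_0)$. The base has nonnegative Ricci curvature, because $a_2^2\leq2c^2$. By Bishop's inequality, a ball of radius $r$ centered at level $t_0$ has volume at most $Ca_3(t_0)r^{4m+3}=Cr^{4m+4}/N$, with $C$ independent of $N$. Passing to the quotient by $\mathbb Z_k$ does not increase this volume. As $N$ is arbitrary, $g$ is collapsed.

In type $\cA$, let $a$ play the role of $a_3$. The hypotheses hold because $a$ and $\xi$ are bounded at infinity, $b\to\infty$, $b\leq c$ and $L\to0$.
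\end{proof}

\begin{proposition}\label{prop:triaxial}
A complete steady soliton \eqref{eq:tri} with $a_2\not\equiv a_3$ is collapsed.
\end{proposition}

\begin{proof}
Write $\alpha_i=\log a_i$, $u=\alpha_1-\alpha_2$, $z=\alpha_2-\alpha_3$ and $y=e^{2v}=a_2^2/c^2$. As $\tau\to-\infty$, we have $\alpha_1'\to1$, while $\alpha_2'$, $\alpha_3'$, $(\log c)'$ and $z$ tend to zero.

\emph{Step 1: $u<0<z$ and $\alpha_1'>\alpha_2'>|\alpha_3'|$ everywhere.}
Near $-\infty$ we have $u<0<u'$. While $u\leq0$, equation \eqref{eq:ratio} has the form $z''=qz$ with $q>0$. If $z$ had a zero in this range, it would vanish identically, by the maximum principle and uniqueness. So after exchanging $a_2$ and $a_3$ if necessary, we have $z>0$ and $z'>0$ while $u\leq0$. In this range $a_2$ is the largest coefficient, so $r_2>0$ and $\alpha_2'>0$.

Consider a first time at which $u<0<u'$ fails. If $u=0$ there, then $u'>0$, and slightly later we are in case (1) of Lemma \ref{lem:obstruct} with $i=1$. If $u<0$ and $u'=0$ there, then $u''<0$ by \eqref{eq:ratio}, and slightly later we are in the same case with $i=2$. Hence $u<0<u'$ everywhere. Finally,
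\[
r_2+r_3\geq\frac{4(a_2^2+a_3^2-a_1^2)}{a_2^2a_3^2}>0,
\]
so $\alpha_2'+\alpha_3'>0$. In particular $a_1a_2a_3$ is increasing.

\emph{Step 2: $y\leq2$.}
By \eqref{eq:ricci}, $Dv\geq\big((4m+2)y-(4m+8)\big)c^{-2}\geq(4m+2)(y-2)c^{-2}$. Suppose that $y>2$ somewhere. Then there is a time at which $y>2$ and $v'>0$. This is clear if $y(0)\leq2$, and otherwise it holds near $-\infty$ because $v''>0$ there. From that time on, $v$ increases and $Dv\geq\delta e^{2v}c^{-2}$. This is case (2) of Lemma \ref{lem:obstruct}. So $y\leq2$.

It follows that $r_c\geq(4m+8-6y)c^{-2}\geq0$, and $c$ is nondecreasing. Together with Step 1, this gives
\begin{equation}\label{eq:Lxi}
|L|\leq C\xi,\qquad\xi\geq3\dot\alpha_3.
\end{equation}
Let $J(t)=\int_1^te^wa_3^{-2}\,dt$. By \eqref{eq:Lxi}, $\frac d{dt}(e^wa_3^{-2})\geq\frac13\xi e^wa_3^{-2}$. Since $\xi$ is nonnegative and nonincreasing, we obtain
\begin{equation}\label{eq:J}
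J\to\infty,\qquad\xi J\leq3e^wa_3^{-2}.
\end{equation}

\emph{Step 3: \eqref{eq:thin} holds.}
By \eqref{eq:ratio}, $-Du\geq4(1-e^{2u})a_3^{-2}$. If $u\leq-\delta$ throughout, then $u'\leq C-\delta'J$ becomes negative, contrary to Step 1. Hence $u\to0$.

Again by \eqref{eq:ratio}, $Dz\geq4(1-e^{-2z})a_1^{-2}\geq\delta a_2^{-2}$ for $t\geq1$. Suppose that $z$ is bounded. Then the $a_i$ are uniformly comparable for $t\geq1$, and $r_2\leq Ca_2^{-2}$ by Step 2. Thus $\alpha_2''\leq Cz''$, and so $\alpha_2'\leq Cz'$ for $t\geq1$. Therefore $a_2$ is bounded and $Dz\geq\delta'$, which contradicts \eqref{eq:grow}. Hence $z\to\infty$.

\emph{Step 4.}
Integrating \eqref{eq:soliton} and using \eqref{eq:smallric} gives $e^w|L|=o(J)$. By \eqref{eq:J}, $\xi|L|=o(a_3^{-2})$. By \eqref{eq:Lxi}, also $|L|^2=o(a_3^{-2})$. Lemma \ref{lem:collapsed} completes the proof.
\end{proof}

We can now prove the theorems stated in the introduction.

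\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $K$ from Proposition \ref{prop:K}. Its growth follows from \eqref{eq:Kbounds}, since $(1+\nu)(1+\frac1\nu)^\nu=1+O(\sigma^{-1}\log\sigma)$. By Proposition \ref{prop:necessary} and Lemma \ref{lem:complete}, $g(k,\lambda,\sigma)$ is complete exactly when $\lambda\leq1$, $\sigma\geq0$ and the type is $\cA$ or $\cB$. The last condition means $k\leq K(\lambda,\sigma)$. The asymptotics in (1) and (2) follow from Proposition \ref{prop:limits} and Lemma \ref{lem:growth}. The statements on collapsing are Lemmas \ref{lem:noncollapsed} and \ref{lem:collapsed}.

For (3), note that $L>0$, so $t^2$ is strictly convex away from the zero section. Hence the zero section is the only closed connected minimal submanifold of codimension two, and any homothety preserves it. View the curvature form of its normal bundle as a skew endomorphism of its tangent space. The eigenvalues have modulus $2k/b^2(0)$ on a plane and $2k/c^2(0)$ on the $4m$-dimensional complement. So the Riemannian metric determines $b(0)$ and $c(0)$, and hence the scale-invariant numbers $\lambda$ and $\sigma$.
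\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Lemma \ref{lem:diag} and Proposition \ref{prop:triaxial}, either hypothesis gives $a_2\equiv a_3$. Now apply Proposition \ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Theorems \ref{thm:1} and \ref{thm:2}, the homothety classes in question correspond bijectively to the solutions of $K(\lambda,\sigma)=k$ with $\lambda>0$. Since $K(\lambda,\sigma)>K(0,0)=2$ for $\lambda>0$, there are none for $k\leq2$.

For $3\leq k\leq2m+1$, let $\lambda_k\in(0,1)$ be the unique solution of $K(\lambda,0)=k$. For $k\geq2m+2$, let $\lambda_k=1$. In both cases $K(\lambda,0)\leq k$ exactly when $\lambda\leq\lambda_k$. For these $\lambda$, and for no others, the equation $K(\lambda,\sigma)=k$ has a solution $\sigma_k(\lambda)$, and this solution is unique. The function $\sigma_k$ is continuous and strictly decreasing, because $K$ is continuous and strictly increasing. It vanishes only when $\lambda=\lambda_k$ and $k\leq2m+2$.

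The asymptotics follow from Theorem \ref{thm:1}, and the estimate for $\sigma_k$ follows from \eqref{eq:Kbounds}. Calabi's metric and Appleton's solitons satisfy $a<b$ and $a/b\to1$; see \eqref{eq:calabi} and \cite{App}. So they have type $\cB$, which identifies the solutions at $\lambda=1$ and $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
For $\epsilon>0$, the term $\frac\epsilon2e^{2w}$ is added to each of $\alpha'',\beta'',\gamma''$ in \eqref{eq:system}, and $h''=(\sigma+\epsilon h)e^{2w}$. The term $\epsilon(h+2m+1)$ is added to the right side of \eqref{eq:constraint}, and $\dot\xi=\frac\epsilon2-|L|^2$. Proposition \ref{prop:local} holds with the same proof. Successive approximation in the linear equation for $h$ gives $h,h'\geq0$.

Equations \eqref{eq:u} and \eqref{eq:v} are unchanged. To $F_1$ and $F_2$ one adds $\epsilon(h+2m+1)e^{2w}$, and to $F_3$ one adds $\epsilon(h+2m+\frac32)e^{2w}$. These terms are nonnegative, so Lemma \ref{lem:barrier} still holds.

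Now repeat the proof of Proposition \ref{prop:compare}, with $g(k,\lambda,\sigma)$ as the first solution and the expanding soliton as the second. The new terms only increase $V$. Hence the expanding soliton has $x<1$ on its whole interval of existence. Then $\dot\alpha,\dot\beta,\dot\gamma,\dot h\in[0,\xi]$ and $\dot\xi\leq\epsilon/2$, so it exists for all $t$.

In \cite{Chi}, $\alpha_{k,\theta}$ is the least value of $s_4$ beyond which the steady solutions keep $a<b$. The number $\beta_{k,\theta}$ is defined in the same way, using the steady and all expanding solutions. By what we have just proved, the two conditions are equivalent.
\end{proof}

\end{document}
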